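\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=3pt,topsep=5pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Greedy}{\textnormal{\textsc{Greedy}}}
\newcommand{\RePair}{\textnormal{\textsc{RePair}}}
\newcommand{\LM}{\textnormal{\textsc{LongestMatch}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\proofheading}[1]{\par\smallskip\noindent\textit{#1.}\ }
\title{A Square-Root Upper Bound for Grammar-Based Compression\\ with Greedy and All Other Global Algorithms}
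\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that \Greedy{}, and indeed every global grammar-based compression algorithm, has approximation ratio at most $n^{1/2+o(1)}$ on words of length $n$. The best published upper bound, $O((n/\log n)^{2/3})$, dates from 2005. More precisely, if a smallest grammar for the input has size $g$, then the output has size at most $\sqrt{gn}\,n^{o(1)}$, over any alphabet and with any tie-breaking. Some global algorithm attains this inequality up to the factor $n^{o(1)}$. The exponent $1/2$ in the ratio is optimal for the larger class of substitution algorithms to which our proof applies.
\end{abstract}

\section{Introduction}

A grammar-based compressor represents a word $w$ by a context-free grammar that generates only $w$. Its approximation ratio compares the size of this grammar with the minimum possible size $g(w)$. Charikar et al.~\cite{charikar} singled out the \emph{global} algorithms, which repeatedly choose a maximal repeated factor and replace it everywhere in the current grammar. The class contains \Greedy{}~\cite{apostolico}, \RePair{}~\cite{larsson} and \LM{}~\cite{kieffer}. They proved that all its members have ratio $O((n/\log n)^{2/3})$.

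Published progress since then concerns lower bounds. Bannai et al.~\cite{bannai} obtained $\Omega(\log n/\log\log n)$ for \RePair{}. For \Greedy{}, the constant bound of Hucke and Reh~\cite{hucke-reh} was recently raised to $\Omega(\log n/\log\log n)$ by Hucke~\cite{hucke}. Bannai et al.\ point out that no better general upper bound is known for any of the three algorithms, and pose narrowing the gap as an open problem; see also De and Kempa~\cite{de-kempa}.

The exponent $2/3$ arises as follows. The way a global algorithm parses a factor is determined by the two ends of that factor. If typical symbols expand to about $\ell$ letters, this leaves about $g\ell^2$ possible pairs of adjacent symbols, while the word has room for $n/\ell$ of them. We show that essentially \emph{one} end suffices, so that $g\ell^2$ can be replaced by $g\ell$. The reason is that a context can affect a distant parse only through a chain of overlapping substitutions. Such chains move in one direction, and a chain from the left meets a chain from the right only once.

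All logarithms are binary. Substitution sequences and irreducibility are defined in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $n_0$ with the following property. If a substitution sequence on a word $w$ of length $n\geq n_0$ ends in an irreducible grammar $G$, then
\[
 |G|\leq \sqrt{g(w)\,n}\cdot n^{\varepsilon}.
\]
In particular, this holds for every execution of every global algorithm, and all global algorithms have approximation ratio at most $n^{1/2+o(1)}$.
\end{theorem}

The theorem is sharp in two senses.

\begin{theorem}\label{thm:lower}
Write $n=|w|$ and $g=g(w)$.
\begin{enumerate}[label=(\alph*)]
\item There is a global algorithm whose output $G$, on an infinite family of words $w$, satisfies $|G|=\Omega(\sqrt{gn}/\log^3n)$ and $|G|/g=\Omega(n^{1/3}/\log^4n)$.
\item For an infinite family of words $w$, some substitution sequence ends in an irreducible grammar $G$ with $|G|/g=\Omega(\sqrt{n/\log n})$.
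\end{enumerate}
\end{theorem}

\paragraph{Scope.}
Theorem~\ref{thm:lower} is not a statement about \Greedy{}, whose exact ratio we do not determine. Part~(b) shows that an exponent below $1/2$ would require using more about the choice of factors than irreducibility of the output.

\section{Preliminaries}\label{sec:prelim}

We consider straight-line programs (SLPs): acyclic grammars with one nonempty right-hand side per nonterminal. The expansion of a symbol $A$ is $\val(A)$, and the size $|G|$ is the total length of the right-hand sides. We assume $n=|w|\geq2$.

\paragraph{Substitution sequences.}
The \emph{count} of a factor is its maximum number of nonoverlapping occurrences in the right-hand sides. A factor is \emph{eligible} if its length and its count are at least two. A \emph{substitution sequence} starts from $S\to w$. Round $i$ chooses any eligible factor $v_i$, replaces its occurrences from left to right in every right-hand side by a fresh symbol $Y_i$, and adds $Y_i\to v_i$. An eligible factor is \emph{maximal} if every longer factor has smaller count. A \emph{global algorithm} always chooses a maximal factor and continues as long as it can.

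Following Kieffer and Yang~\cite{kieffer}, an SLP is \emph{irreducible} if it has no eligible factor, every nonterminal other than $S$ occurs at least twice in the right-hand sides, and distinct nonterminals have distinct expansions. Charikar et al.~\cite{charikar} proved that the output of every global algorithm is irreducible. This is the only external result used for Theorem~\ref{thm:main}.

\paragraph{Chords and paths.}
Integers are called \emph{points}. A \emph{chord} is an interval $[p,q]$ with points $p<q$; it \emph{covers} $y$ if $p<y<q$. Intervals $[p,q]$ and $[p',q']$ \emph{cross} if $p<p'<q<q'$ or vice versa. A \emph{schedule} is a finite sequence $e_1,e_2,\ldots$ of distinct chords. The \emph{run} on $[u,v]$ accepts $e_t$ at time $t$ if $e_t\subseteq[u,v]$ and $e_t$ crosses no chord accepted earlier. A chord that crosses a chord inside $[p,q]$ either lies inside $[p,q]$ or crosses it. Induction on time therefore gives:
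\begin{enumerate}
\item[(R)] If $[p,q]\subseteq[u,v]$ crosses no chord accepted up to time $t$, then up to that time the runs on $[u,v]$ and $[p,q]$ accept the same chords inside $[p,q]$.
\end{enumerate}
The \emph{path} $P_t(u,v)$ consists of the points of $[u,v]$ covered by no chord accepted up to time $t$. It obeys a \emph{deletion rule}: if both endpoints of $e_t$ lie in $P_{t-1}(u,v)$, the points covered by $e_t$ are deleted, and otherwise nothing changes. The deletion rule alone implies:
\begin{enumerate}
\item[(P)] If $p\leq q$ lie in $P_t(u,v)$, then $P_s(u,v)\cap[p,q]=P_s(p,q)$ for all $s\leq t$.
\end{enumerate}
Thus paths form a consistent system like the shortest paths in~\cite{coppersmith}. Unlike general consistent systems, they arise one deletion at a time, which is what we exploit.

By (P), a nonempty intersection of a path with an interval is a path. A schedule on $N$ points has at most $N^4$ paths, so random sampling and a union bound give:
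\begin{enumerate}
\item[(H)] For every point set $B$ and $x\geq0$, there is a set $H(B,x)\subseteq B$ of size $O(2^x\log N)$ that meets every path contained in $B$ with at least $2^{-x}|B|$ points.
\end{enumerate}

\paragraph{From grammars to chords.}
Fix a substitution sequence on $w$. For a word $z$, number the positions between letters $0,\ldots,|z|$, so that every chord has a factor of $z$ as its \emph{content}. The schedule of $z$ lists, for rounds $i=1,2,\ldots$, all chords with content $\val(Y_i)$ from left to right. The run on an interval then depends only on its content. The next lemma restates consistency properties from~\cite{charikar}.

\begin{lemma}\label{lem:chords}
After each round, distinct symbols have distinct expansions and all right-hand sides have length at least two. The chords accepted in the run on $w$ are the spans of the inner non-root nodes of the derivation tree. Two intervals of length at least two that have the same content and cross no accepted chord consist of consecutive siblings spelling the same string of length at least two.
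\end{lemma}
\begin{proof}
Call an interval of length at least two \emph{free} if it crosses no accepted chord. Suppose the first two sentences hold after round $i-1$. A free interval is a union of at least two consecutive children of the lowest node containing it. By (R), free intervals with equal content contain the same accepted chords, up to translation. As symbols are determined by their expansions, they spell the same string, and either both are accepted or neither is. This gives the third sentence.

Hence the free intervals with content $\val(Y_i)$ are the occurrences of $v_i$ among siblings. None is the span of a node: otherwise all would be spans of one nonterminal, and $v_i$ would occur only once in the grammar. So no right-hand side equals $v_i$. Also $\val(Y_i)\neq\val(Y_j)$ for $j<i$, since otherwise these intervals would have been accepted in round $j$. Two of them cross exactly when they are overlapping occurrences among the same siblings. The run and the substitution thus select the same occurrences in round $i$.
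\end{proof}

\section{Local schedules}\label{sec:local}

We first treat schedules without long chords. In this section, paths start from a finite point set $B$: we put $P_0(u,v)=B\cap[u,v]$ and apply the deletion rule. Property (P) still holds. Suppose that $B$ is partitioned into nonempty consecutive \emph{cells} $Z_1,\ldots,Z_m$. A chord is \emph{local} if its endpoints lie in one cell or in two adjacent cells.

\begin{proposition}\label{prop:local}
Let all chords be local, let $\beta\geq16$, and let $\cU\subseteq Z_1$ and $\cV\subseteq Z_m$ have at most $2^\beta$ points each. There are lists $\cL(y)\subseteq\cU\times\cV$, $y\in B$, of size $2^{O(\beta/\log\beta)}$ with the following property. For every $(u,v)\in\cU\times\cV$ and every time $T$, all but $2^{O(\log^2\beta)}$ cells $Z$ satisfy: for each $y\in Z\cap P_T(u,v)$, some $(u',v')\in\cL(y)$ has
\[
 P_t(u',v')\cap Z=P_t(u,v)\cap Z\qquad\text{for all }t\leq T.
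\]
\end{proposition}

Put $\delta=2^{-\log^2\beta}$ and $\kappa=1/(1+\delta)$.

\subsection{The view from one point}

Fix $y\in Z_j$ with $3\leq j\leq m-2$. Let $[u]_t$ be the class of all $u'\in\cU$ such that $P_s(u',y)$ and $P_s(u,y)$ agree on $Z_{j-1}\cup Z_j$ for all $s\leq t$. Define $[v]_t\subseteq\cV$ in the same way, using $P_s(y,v)$ and $Z_j\cup Z_{j+1}$. The \emph{column} and \emph{row} of $(u,v)$ are
\[
 U_t=\{u'\in\cU:y\in P_t(u',v)\},\qquad V_t=\{v'\in\cV:y\in P_t(u,v')\}.
\]
All four sets shrink with time. By (P), the point $y$ is deleted from the path of $(u,v)$ at the first time $s$ at which $e_s=[p,q]$ covers $y$ with $p\in P_{s-1}(u,y)$ and $q\in P_{s-1}(y,v)$. Chords are local, so $U_t$ depends only on $[v]_t$, and $V_t$ depends only on $[u]_t$. While $y\in P_t(u,v)$, we have $[u]_t\subseteq U_t$ and $[v]_t\subseteq V_t$.

Call $(u,v,T)$ \emph{tame at $y$} if $y\in P_T(u,v)$ and $[0,T]$ can be cut into \emph{periods} such that:
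\begin{enumerate}[label=(\roman*)]
\item at every cut time $t$, including $0$ and $T$, we have $|[u]_t|\geq\kappa|U_t|$ and $|[v]_t|\geq\kappa|V_t|$;
\item every period $[t_0,t_1]$ is \emph{left}, meaning $|[v]_{t_1}|\geq\kappa|V_{t_0}|$, or \emph{right}, meaning $|[u]_{t_1}|\geq\kappa|U_{t_0}|$.
\end{enumerate}
Informally, in a left period news arrives only from the left. Fix such a subdivision for every tame triple. A period is \emph{steep} if $|[u]_t|\cdot|[v]_t|$ falls by a factor of at least $1/(2\delta)$ during it. The \emph{type} of the triple is the set of pairs
\[
 \bigl(\lfloor4\log|[u]_{t_1}|\rfloor,\ \lfloor4\log|[v]_{t_1}|\rfloor\bigr),
\]
where $t_1$ ranges over the ends of the steep periods. There are at most $2\beta/(\log^2\beta-1)$ steep periods and $(4\beta+1)^2$ possible pairs, hence $2^{O(\beta/\log\beta)}$ types.

\begin{lemma}\label{lem:type}
If $(u,v,T)$ and $(u',v',T')$ are tame at $y$ and have the same type, then $[u]_t=[u']_t$ and $[v]_t=[v']_t$ for all $t\leq\min(T,T')$.
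\end{lemma}
\begin{proof}
Primes refer to the second triple. The claim holds at time $0$; let $s$ be the first time at which it fails. A single chord cannot change the paths on both sides of $y$. By symmetry, $[u]_s\neq[u']_s$ and $[v]_s=[v']_s$. The two rows at time $s-1$ are the same set $V$. Let $[t_0,t_1]$ and $[t_0',t_1']$ be the periods containing the step from $s-1$ to $s$.

We claim that, after exchanging the triples if necessary, $[t_0',t_1']$ is left and there is a time $t$ with $s\leq t\leq\min(t_1,t_1')$ such that
\begin{equation}\label{eq:dominant}
 U_t=U'_t\quad\text{and}\quad|[u]_t|\geq\kappa|U_t|.
\end{equation}
If both periods are left, assume $t_1\leq t_1'$ and take $t=t_1$. The classes $[v]_t$ and $[v']_t$ lie in $V$ and have size at least $\kappa|V|$. So they coincide, as do the columns, and (i) gives~\eqref{eq:dominant}. Otherwise assume that $[t_0,t_1]$ is right and take $t=s$. Then \eqref{eq:dominant} is immediate. The other period cannot also be right, as the disjoint classes $[u]_s$ and $[u']_s$ would both be majorities of $U_s$.

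By \eqref{eq:dominant} and disjointness, $|[u']_{t_1'}|\leq|[u']_t|\leq\delta|[u]_t|$. On the other hand, $|[u']_{t_0'}|\geq\kappa|U'_{t_0'}|\geq\kappa|[u]_t|$. Thus $[t_0',t_1']$ is steep. Since the types agree, the first triple has a cut time $t_2$ at which both of its class sizes are within a factor $2^{1/4}$ of those of the second triple at $t_1'$. In particular $|[u]_{t_2}|<|[u]_t|$, so $t_2>t$.

Let $t^*=\min(t_2,t_1')\geq s$. Both $[v]_{t^*}$ and $[v']_{t^*}$ lie in $V$ and have size at least $2^{-1/4}\kappa|V|>|V|/2$. So they coincide, and the two columns at time $t^*$ are the same set $U$. For one of the triples, $t^*$ is its matched cut time, and its class in $\cU$ has size at least $\kappa|U|$ by (i). The class of the other triple at time $t^*$ contains its class at its own matched cut time, so it has size at least $2^{-1/4}\kappa|U|$. Hence $[u]_{t^*}=[u']_{t^*}$, a contradiction.
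\end{proof}

\subsection{Opposite fronts meet only once}

\begin{lemma}\label{lem:tame}
For every $(u,v,T)$, all but $O(\beta^2/\delta^2)$ cells $Z$ have the property that $(u,v,T)$ is tame at every $y\in Z\cap P_T(u,v)$.
\end{lemma}
\begin{proof}
A local chord deletes points only from cells containing its endpoints, so no cell becomes empty. Choose $x_j\in Z_j\cap P_T(u,v)$, and for $t\leq T$ put
\[
 U_t^j=\{u'\in\cU:x_j\in P_t(u',v)\},\qquad V_t^j=\{v'\in\cV:x_j\in P_t(u,v')\}.
\]
By (P), $U_t^j\subseteq U_t^{j+1}$ and $V_t^j\supseteq V_t^{j+1}$. No chord covers both $x_j$ and $x_{j+2}$, so also $U_{t-1}^j\subseteq U_t^{j+2}$ and $V_{t-1}^{j+2}\subseteq V_t^{j}$. For $y\in Z_j\cap P_T(u,v)$, property (P) gives
\begin{equation}\label{eq:sandwich}
 U_t^{j-2}\subseteq[u]_t\subseteq U_t\subseteq U_t^{j+2},\qquad
 V_t^{j+2}\subseteq[v]_t\subseteq V_t\subseteq V_t^{j-2}.
\end{equation}

For each of the $O(\beta/\delta)$ powers $\theta$ of $1+\delta$ in $[1,2^\beta]$, define the \emph{fronts}
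\[
 l_\theta(t)=\min\{j:|U_t^j|\geq\theta\},\qquad r_\theta(t)=\max\{j:|V_t^j|\geq\theta\},
\]
with default values $m+1$ and $0$. The front $l_\theta$ moves right and $r_\theta$ moves left, each by at most two per step. Call $j$ \emph{left-busy} at time $t$ if $|l_\theta(t)-j|\leq2$ for some $\theta$, and define \emph{right-busy} likewise.

Exclude the first four and last four cells; no other cell is busy at time $0$. Exclude the $O(\beta/\delta)$ cells that are busy at time $T$. Finally exclude every cell that is left-busy at a time $t$ and right-busy at a time $t'$ with $|t-t'|\leq1$. Such a cell is within distance two of $l_\theta(t)$, where $|l_\theta(t)-r_{\theta'}(t)|\leq6$ for some $\theta,\theta'$. The fronts move in opposite directions, so each pair $\theta,\theta'$ accounts for $O(1)$ cells.

For a remaining cell $Z_j$, cut $[0,T]$ at all times at which $j$ is not busy. At such a time, no threshold separates $|U_t^{j-2}|$ from $|U_t^{j+2}|$, and the same holds for the rows. So \eqref{eq:sandwich} gives (i). In each period $[t_0,t_1]$, either $j$ is never right-busy or it is never left-busy. In the first case, take the largest threshold $\theta\leq|V_{t_0}^{j-2}|$. Then $r_\theta(t_0)>j+2$. This front cannot jump over the five cells around $j$, so $r_\theta(t_1)>j+2$. By \eqref{eq:sandwich}, $|[v]_{t_1}|\geq\theta\geq\kappa|V_{t_0}|$, and the period is left. The second case is symmetric.
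\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For each type that occurs at $y$, take a tame triple of that type with largest $T$, and put its pair into $\cL(y)$. The assertion follows from Lemmas~\ref{lem:type} and~\ref{lem:tame} and (P).
\end{proof}

\section{Covering all paths of a schedule}\label{sec:cover}

We now allow arbitrary chords. The following is our main combinatorial result.

\begin{theorem}\label{thm:cover}
Let $0<\eta<1$ and let $N$ be sufficiently large. For every schedule on $N$ consecutive points, there is a family $\cC$ of point sets with
\[
 \sum_{C\in\cC}|C|\leq N^{1+\eta}
\]
such that every path $P$ can be cut into at most $N^\eta$ consecutive parts, each contained in some $C\in\cC$ with $|C|\leq N^\eta|P|$.
\end{theorem}

We zoom into a path while advancing time, and describe what we see to a decoder that knows only the schedule. Each halving of the number of visible points will cost little more than one bit. Set
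\[
 \lambda=\lceil\log\log N\rceil,\quad b=\lambda^3,\quad K=2^b,\quad\gamma=\eta/10,\quad F=2^{\lceil\log^3\lambda\rceil},
\]
and let $E$ be the least power of two with $E\geq F^{2/\eta}$. Then $E=(\log N)^{o(1)}$ and $\lambda\log E=o(b)$. By adding unused points and halving $\eta$, we may assume that the points are $0,\ldots,N-1$ and that $N$ is a power of $E$. A \emph{window} is an aligned interval of $E^i$ points. Its \emph{cells} are its $E$ subwindows of the next size.

\subsection{Snapshots}

A \emph{snapshot} $(W,\tau,B)$ consists of a window, a time and a set $B\subseteq W$. Fix $u,v,T$ and write $P_t=P_t(u,v)$. The snapshot is \emph{true} if $\tau\leq T$ and $B=P_\tau\cap W$. All descriptions below are self-delimiting, and their numerical parameters take $O(\lambda)$ bits each.

Given a snapshot, its restriction to a subwindow $W'$ with $B'=B\cap W'\neq\emptyset$ can be described in
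\begin{equation}\label{eq:zoom}
 \log(|B|/|B'|)+O(\lambda)
\end{equation}
bits. We state the size of $W'$ and $k=\lfloor\log|B'|\rfloor$. Then we give the index of $W'$ among the at most $|B|/2^k$ windows of that size that contain at least $2^k$ points of $B$.

Call $W$ \emph{critical for $\theta$} if one of its cells loses its last point at a time $t$ with $\theta<|P_t\cap W|\leq K\theta$.

\begin{lemma}\label{lem:step}
Let $\theta\geq|P_T|$ be a power of two, and let $(W,\tau,B)$ be a true snapshot with $|B|\leq K\theta$. For all but $F/4$ of the cells $Z$ of $W$ that meet $P_T$, some true snapshot $(Z,\tau',B')$ with $|B'|\leq\theta$ can be described from the given one in
\[
 (1+2\gamma)\log(|B|/|B'|)+o(b)
\]
bits, plus $2b/\gamma$ bits if $W$ is critical for $\theta$.
\end{lemma}
\begin{proof}
If every cell has at most $\theta$ points at time $\tau$, use \eqref{eq:zoom}. Otherwise let $T^*$ be the last time at which some cell has more than $\theta$ points. Then $\tau\leq T^*<T$. For each cell $Z$ that is nonempty at time $T^*$, put
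\[
 n_Z=|P_{T^*}\cap Z|,\qquad x_Z=\log(|B|/n_Z).
\]
Some cell $Z^*$ has $x_{Z^*}<b$. By (H), a point of $P_{T^*}\cap Z$ can be named in $x_Z+O(\lambda)$ bits.

A cell with $n_Z>\theta$ that meets $P_T$ loses some, but not all, of its points at time $T^*+1$. It therefore contains an endpoint of $e_{T^*+1}$. Exclude these at most two cells. For any other cell $Z$ meeting $P_T$, let $\tau'\geq\tau$ be the first time at which $Z$ has at most $2^{\lceil\log n_Z\rceil}\leq\theta$ points. Then $\tau'\leq T^*$ and $x_Z\leq\log(|B|/|B'|)+1$. It suffices to give $Z$, the number $\lceil\log n_Z\rceil$, and a way to compute $P_t\cap Z$ for $\tau\leq t\leq T^*$. By (P), one point of $P_{T^*}$ on each side of $Z$ provides such a way.

Call a cell \emph{heavy} if $x_Z\leq b/\gamma$. Let $Z^-$ and $Z^+$ be the leftmost and rightmost heavy cells, and exclude them.

\proofheading{Cells outside the heavy range}
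Suppose that $Z$ lies left of $Z^-$; the other side is symmetric. Exclude $Z$ if every nonempty cell $Z'$ to its left has $x_{Z'}>(1+\gamma)x_Z$. The values $x_Z$ of the cells so excluded decrease geometrically within $[1,\log N]$, so there are $O(\lambda)$ of them. Otherwise name a point in a cell to the left of $Z$ with $x_{Z'}\leq(1+\gamma)x_Z$, and a point in $Z^*$. Since $b<\gamma x_Z$, this takes $(1+2\gamma)x_Z+O(\lambda)$ bits.

\proofheading{Cells inside the heavy range}
If $W$ is critical, name points in $Z^-$ and $Z^+$, using $2b/\gamma+O(\lambda)$ bits. Otherwise no cell becomes empty at a time in $(\tau,T^*]$. Consider the points of $B$ from $Z^-$ to $Z^+$, partitioned by the cells that are nonempty at time $\tau$. Keep only the chords after time $\tau$ that are local for this partition, with their original times. Apply Proposition~\ref{prop:local} with
\[
 \cU=H(B,b/\gamma)\cap Z^-,\qquad\cV=H(B,b/\gamma)\cap Z^+,\qquad\beta=2b/\gamma.
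\]
The decoder can construct this instance from $Z^-$ and $Z^+$. By (H), there are $u_0\in\cU\cap P_{T^*}$ and $v_0\in\cV\cap P_{T^*}$. From time $\tau$ to time $T^*$, the path of $(u_0,v_0)$ in this instance equals $P_t\cap[u_0,v_0]$, because a deletion by a nonlocal chord would empty a cell. Exclude the $2^{O(\log^2\beta)}$ exceptional cells of $(u_0,v_0,T^*)$. For any other cell, name $Z^-$, $Z^+$, a point $y\in P_{T^*}\cap Z$ and an entry of $\cL(y)$. This takes $x_Z+O(\lambda+\beta/\log\beta)=x_Z+o(b)$ bits.

In total, $2^{O(\log^2\lambda)}\leq F/4$ cells were excluded.
\end{proof}

\subsection{A random descent}

Let $\cC$ consist of the nonempty sets $B$ of those snapshots that can be described from the initial snapshot (all points, time $0$), by a sequence of the moves above, in at most
\begin{equation}\label{eq:budget}
 \log(N/|B|)+(\eta/2)\log N
\end{equation}
bits. This family depends only on the schedule, and it contains all singletons. At most $2N^{1+\eta/2}/2^k$ of its members have size in $[2^k,2^{k+1})$. Their total size over all $k$ is therefore at most $N^{1+\eta}$.

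\begin{lemma}\label{lem:descent}
If $Y\subseteq P_T$ and $|Y|\geq N^\eta$, there are $y<y'$ in $Y$ and $C\in\cC$ with $P_T\cap[y,y']\subseteq C$ and $|C|\leq K|P_T|$.
\end{lemma}
\begin{proof}
We use a variant of the rank of a tree~\cite{ehrenfeucht}. A window has rank at least $0$ if it meets $Y$. It has rank at least $j+1$ if it, or one of its subwindows, has $F$ cells of rank at least $j$. A window of $E^i$ points that does not have rank at least $j+1$ contains at most $F^iE^j$ points of $Y$. This follows by induction on $i$: fewer than $F$ of its cells have rank at least $j$, and the other cells together contribute at most $F^{i-1}E^j$ points.

Since $F\leq E^{\eta/2}$, the whole point set has rank at least $h+1$, where $h+1=\lceil(\eta/2)\log_EN\rceil$. Among $F$ disjoint windows of rank at least $h$, choose one, $Z_0$, lying between two others. Then $Z_0\subseteq[u,v]$, so the restriction of the initial snapshot to $Z_0$ is true. For $j=1,\ldots,h$, fix a window $W_j\subseteq Z_{j-1}$ and $F$ of its cells of rank at least $h-j$. Choose $Z_j$ uniformly among these cells.

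Let $I$ be the largest integer with $N/K^I\geq|P_T|$, and put $\theta_i=N/K^{i+1}$ for $0\leq i<I$. Independently choose a shift $\sigma$ uniformly from $\{0,\ldots,\rho-1\}$, where $\rho=\lfloor h/(2\lambda)\rfloor$. Allot to \emph{level} $i$ the indices $j$ with
\[
 (\sigma+i)\lambda<j\leq(\sigma+i+1)\lambda.
\]
They are all less than $h$, as $I\lambda\leq\lambda(\log N)/b=o(h)$.

At the start of level $i$, we hold a true snapshot with at most $K\theta_i$ points whose window contains all allotted $W_j$. For the allotted $j$ in increasing order, consider its restriction to $W_j$, and test whether $Z_j$ is exceptional in Lemma~\ref{lem:step} for $\theta_i$. The exceptional cells are determined before $Z_j$ is chosen, so this has conditional probability at most $1/4$. For the first $j$ that passes the test, describe the restriction and then the snapshot given by the lemma. The probability that some level fails is at most $I4^{-\lambda}\leq1/\log N$.

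Each cell becomes empty at most once, and the ranges $(\theta_i,K\theta_i]$ are disjoint. So, for fixed windows $W_1,\ldots,W_h$, there are at most $hE$ pairs $(j,i)$ with $W_j$ critical for $\theta_i$. Each pair is allotted under at most one shift. The expected number of allotted critical pairs is thus at most $hE/\rho=O(\lambda E)$. By Markov's inequality, there is an outcome with no failure and $O(\lambda E)$ critical steps.

For this outcome, the logarithms in \eqref{eq:zoom} and Lemma~\ref{lem:step} telescope. The final set $B$ is described in
\[
 (1+2\gamma)\log(N/|B|)+I\cdot o(b)+O(\lambda Eb)
 \leq\log(N/|B|)+2\gamma\log N+o(\log N)
\]
bits, which is within \eqref{eq:budget}. It has $|B|\leq N/K^I<K|P_T|$ and contains $P_T\cap W_h$. Finally, $W_h$ contains at least two points of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Cut $P=P_T$ from left to right into longest possible parts contained in members of $\cC$ of size at most $K|P|\leq N^\eta|P|$. The set $Y$ of first points of the parts violates the conclusion of Lemma~\ref{lem:descent}. Hence $|Y|<N^\eta$.
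\end{proof}

\section{An upper bound on every final grammar}\label{sec:upper}

Theorem~\ref{thm:cover} concerns the top level of a parse, whereas most of $G$ may lie in short, deeply nested rules. We handle these by looking at each region of $w$ just before a substantial rule first ends in it. Fix $\epsilon=1/s$ with an integer $s\geq2$. Constants may depend on $\epsilon$, and $n$ is large. Write $g=g(w)$.

\subsection{Choosing a scale}

Prune the derivation tree of $G$ by keeping the children only of the first node, in preorder, with each nonterminal label. The resulting tree $\Pi$ has $|G|$ non-root nodes, and its leaves partition $w$. The \emph{length} of a node is that of its span. Let $M(x)$ be the number of leaves of length at least $x$. By irreducibility, the label of every inner non-root node also labels a leaf. So at most $2M(x)$ non-root nodes have length at least $x$.

Choose a power of two $\ell\geq1$ that maximizes $M(\ell)\ell^\epsilon$, and put $M=M(\ell)$. Then
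\begin{equation}\label{eq:scale}
 |G|\leq2Mn^\epsilon,\qquad M\ell\leq n,\qquad M(R\ell)\leq MR^{-\epsilon}
\end{equation}
whenever $R\ell\geq1$ is a power of two. We will prove
\begin{equation}\label{eq:goal}
 M\leq g\ell n^{5\epsilon}.
\end{equation}
Put $R_j=2^{\lfloor(\epsilon/4)^{j+1}\log n\rfloor}$ for $0\leq j\leq3s$, so that $R_0\leq n^{\epsilon/4}$ and $R_j^\epsilon=\Theta(R_{j+1}^4)$. We may assume $M\geq R_0$.

A leaf is \emph{long} if its length is at least $\ell$. A node of $\Pi$, and its chord, is \emph{branching} if at least two long leaves lie below it. Every other accepted chord is \emph{nonbranching}. An accepted chord that contains a branching chord is branching. Let $A_t$ be the set of positions of $w$ covered by no nonbranching chord accepted up to time $t$. For each long leaf, \emph{mark} the left endpoint of the highest nonbranching node containing it. The $M$ marks are at least $\ell$ apart and belong to every $A_t$.

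A \emph{$j$-window} is an aligned interval of $R_j\ell$ positions. It is \emph{occupied} if it contains a mark. Summing \eqref{eq:scale} over powers of two shows that the leaves shorter than $R_j\ell$ have total length $O(M\ell R_j^{1-\epsilon})$. Apart from the last window, an occupied window is filled by such leaves or contains an endpoint of a longer leaf. So there are $O(MR_j^{-\epsilon})$ occupied $j$-windows.

For a window $W$, let $t(W)$ be the last time, possibly the final one, at which no accepted branching chord has an endpoint in $W$. Put $a(W)=|A_{t(W)}\cap W|$. For $t\leq t(W)$, the extreme points $u,v$ of a nonempty set $A_t\cap W$ span an interval that crosses no accepted chord and contains no branching one. By (R),
\begin{equation}\label{eq:ispath}
 A_t\cap W=P_t(u,v).
\end{equation}

Let $W_0\supseteq\cdots\supseteq W_{3s}$ be the windows containing a given mark. Then $n+1\geq a(W_0)\geq\cdots\geq a(W_{3s})\geq1$. Hence some $j\in\{0,3,\ldots,3s-3\}$ satisfies
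\begin{equation}\label{eq:slow}
 a(W_j)\leq2n^\epsilon a(W_{j+3}).
\end{equation}
Fix a $j$ that works for at least $M/s$ marks, and write $k_i=R_{j+i}$ for $0\leq i\leq3$. Call the occupied $j$-windows \emph{large}, and call the $(j+3)$-windows of these marks \emph{small}. There are $\Omega(M/k_3)$ small windows.

\subsection{Applying the covering theorem}

As in~\cite{charikar}, take a smallest SLP for $w$, and at each boundary between adjacent symbols of a right-hand side take up to $k_0\ell$ letters of its expansion on either side. This gives at most $g$ \emph{blocks}, each with at most $N=2k_0\ell+1$ positions. Every factor of $w$ of length at most $k_0\ell$ occurs in a block.

Fix $\eta>0$, depending only on $\epsilon$, with $N^\eta\leq R_{3s}$. Apply Theorem~\ref{thm:cover} to the schedule of each block. For a large window $W$, the path $A_{t(W)}\cap W$ in \eqref{eq:ispath} is a translate of a path in a block, and we identify the two. It is thus cut into at most $N^\eta$ parts. Each part lies in a set $C$ from the family of that block, with $|C|\leq n^\epsilon a(W)$. Put $H(C)=H(C,\log(2n^{2\epsilon}))$, a set of size $O(n^{2\epsilon}\log n)$.

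Call the first points of all parts, and the end points of all large windows, \emph{cuts}. There are $O(Mk_0^{-\epsilon}N^\eta)=O(M/k_1^3)$ of them. Form $\Omega(M/(k_2k_3))$ disjoint \emph{groups}, each of $k_2$ successive small windows. Let $J$ be the smallest interval containing a group, and let $J^+$ extend $J$ by $k_1\ell$ on both sides. Discard the group if
\begin{enumerate}[label=(\alph*)]
\item $J^+$ contains a cut;
\item a branching chord of length at least $k_1\ell$ has an endpoint in $J$; or
\item at least $k_2/8$ branching chords of length at least $k_2\ell/2$ have an endpoint in $J$.
\end{enumerate}
By \eqref{eq:scale}, these conditions discard $O(M/k_1^2)$, $O(M/k_2^4)$ and $O(M/(k_2k_3^4))$ groups, respectively. All three numbers are $o(M/(k_2k_3))$. Keeping every $(2k_1+2)$-th remaining group leaves at least $M/R_0$ groups with pairwise disjoint intervals $J^+$.

\subsection{Finding a cheap interval in every group}

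An \emph{object} is the span of at least two consecutive children of a node of $\Pi$. Disjoint objects have different contents. Otherwise, by Lemma~\ref{lem:chords}, they would give two nonoverlapping occurrences of one string of length at least two in $G$.

\begin{lemma}\label{lem:object}
For every kept group, $J^+$ contains an object whose content is determined by a block, a set $C$ in its family, points $x\in H(C)$ and $y\in C$, and one of $O(k_0^2)$ further choices.
\end{lemma}
\begin{proof}
By (a), $J^+$ lies in one large window $W$, and $A_{t(W)}\cap J^+$ lies in one set $C$. If $W'$ is a small window of the group and $t(W)\leq t\leq t(W')$, then $A_t\cap W'$ is a path in $C$ with at least $a(W')$ points. By \eqref{eq:slow}, $a(W')\geq|C|/(2n^{2\epsilon})$. Hence
\begin{equation}\label{eq:anchor}
 A_t\cap W'\cap H(C)\neq\emptyset.
\end{equation}

Follow the run on $w$, and maintain a list of successive small windows, initially the whole group. Let $J'$ be the smallest interval containing the list. We keep the invariant that no accepted branching chord has an endpoint in $J'$. Suppose that a branching chord $f$ with an endpoint in $J'$ is accepted. If some listed window is disjoint from $f$, stop. Otherwise the endpoints of $f$ in $J'$ lie in the first or last listed window, and we remove these two windows.

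While at least $3k_2/4$ windows are listed, a chord causing a removal has length at least $k_2\ell/2$. By (c), there are therefore fewer than $k_2/8$ removals, and at least three windows always remain.

\proofheading{The process never stops}
Consider three listed windows at the final time $T$. By \eqref{eq:anchor}, choose $x\in A_T\cap H(C)$ in the first. Choose $y\in A_T$ in the third, so $y\in C$. The interval $[x,y]$ crosses no accepted chord, and it covers a point of $A_T$ in the second window. The lowest node containing it is therefore branching, and $[x,y]$ is an object.

\proofheading{The process stops}
Let $f=[p,y]$ be the chord accepted at the stopping time $t$. By symmetry, assume that a listed window $W'$ lies to the left of $f$. Then $p\in J'$ and $t(W)\leq t-1\leq t(W')$. Choose $x\in A_{t-1}\cap W'\cap H(C)$ by \eqref{eq:anchor}. No nonbranching chord covers $y$, and $y\in J^+$ by (b). So $y\in C$.

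The interval $[x,y]$ crosses no chord accepted up to time $t$. Indeed, a crossing chord would be branching, because it covers $x$ or $y$. It would have an endpoint strictly between $x$ and $y$. Since it does not cross $f$, this endpoint would lie in $[x,p]\subseteq J'$, contrary to the invariant.

By (R), the run on $[x,y]$ accepts $f$. By (R) again, it accepts the same chords inside $f$ as the run on $w$, at all times. Choose two long leaves below $f$, and in each a letter whose offset from $x$ is divisible by $\ell$. There are $O(k_0^2)$ possible pairs of offsets. The shortest chord containing both letters in the complete run on $[x,y]$ is the span of the lowest common ancestor of the two leaves. It is an object inside $f$, and it can be computed in the block.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The objects from Lemma~\ref{lem:object} are disjoint, so their contents are distinct. Counting their descriptions with Theorem~\ref{thm:cover} gives
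\[
 \frac M{R_0}\leq g\cdot N^{1+\eta}\cdot O(n^{2\epsilon}\log n)\cdot O(k_0^2)
 =O\bigl(g\ell R_0^3\,n^{3\epsilon}\log n\bigr).
\]
Since $R_0^4\leq n^\epsilon$, this proves \eqref{eq:goal}. Multiplying by $M\leq n/\ell$ yields $M^2\leq gn^{1+5\epsilon}$. By \eqref{eq:scale}, $|G|\leq2\sqrt{gn}\,n^{7\epsilon/2}$. As $\epsilon$ is arbitrarily small, the theorem follows.
\end{proof}

\section{Matching constructions}\label{sec:lower}

Both parts of Theorem~\ref{thm:lower} use chains of overlapping substitutions. Each phase doubles the number of ways in which the same factor is parsed.

\subsection{The targets}

Let $d\geq2$ be even and $e\in\{1,2\}$. Put $h_k=2^{d+1-k}$ and $z_k=2h_k-e$. For $\sigma\in\{0,1\}^d$ and $1\leq k\leq d$, define
\[
 B_0^\sigma=a^{z_1}x_{1,\sigma_1}\cdots a^{z_1}x_{d,\sigma_d},\qquad
 B_k^\sigma=B_{k-1}^\sigma\,a^{z_k}c_k\,B_{k-1}^\sigma\,a^{z_k}c'_k.
\]
The \emph{target} $B_d^\sigma$ has length $\Theta(d4^d)$ and an SLP of size $O(d)$. Its letters other than $a$ are \emph{markers}. To \emph{wrap} a marker $X$ in phase $k$ is to substitute $a^{h_k}Xa^{h_k}$; the new nonterminal is again a marker. Phase $k$ first wraps $c_k$. It then wraps the markers present in the copies of $B_{k-1}^\sigma$, in order of their position there.

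\begin{lemma}\label{lem:phases}
After phase $k$, every copy of $B_k^\sigma$ has become $a^{z_{k+1}}X_1\cdots a^{z_{k+1}}X_{m_k}$, where $m_k\geq d2^k$ is even and $m_k=O(d2^k)$. The rest of each target is unchanged. Each marker determines its position, independently of $\sigma$ and $e$. Every marker of $B_{k-1}^\sigma$ occurs in $B_k^\sigma$ both wrapped and unwrapped. Apart from the rules $a^{h_i}c_ia^{h_i}$, every rule created so far has the form $a^{h_k}Xa^{h_k}$ with $X$ a marker of some $B_k^\sigma$.
\end{lemma}
\begin{proof}
At the start of phase $k$, a copy of $B_k^\sigma$ has $m_k=2m_{k-1}+2$ markers, each preceded by $z_k$ letters $a$. Since $h_k\leq z_k<2h_k$, wrapping a marker prevents its neighbours from being wrapped there. The letter $c_k$ has an odd position, so the prescribed order wraps exactly the odd positions. Every run loses $h_k$ letters. The two copies of $B_{k-1}^\sigma$ are offset by the odd number $m_{k-1}+1$, so each of their markers is wrapped in exactly one copy. An older rule $a^{2h_k}Xa^{2h_k}$ becomes $a^{h_k}X'a^{h_k}$, where $X'$ is the wrapped form of $X$.
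\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Fix one $\sigma$, and let $w$ be its target for $e=1$ followed by its target for $e=2$. Every wrapped factor occurs in both targets and is thus eligible. After phase $d$, the start rule is
\[
 aX_1aX_2\cdots aX_{m_d}\;X_1X_2\cdots X_{m_d},
\]
and the $X_i$ include all nonterminal markers. Now introduce $A_1\to aa$ and $A_{i+1}\to A_iA_i$ for $1\leq i<d$. These factors are eligible because of the rule for $c_1$. The marker rules become $A_{d+1-i}c_iA_{d+1-i}$ and $A_1XA_1$. The latter have distinct symbols $X$, by Lemma~\ref{lem:chords}. No pair of adjacent symbols repeats, and every nonterminal other than $S$ occurs at least twice. The grammar is irreducible and has size at least $d2^d$, whereas $g=O(d)$ and $n=\Theta(d4^d)$.
\end{proof}

\subsection{Making every substitution maximal}

For part (a), we use auxiliaries, intervening cleanup and frozen symbols, following the scheme of Hucke~\cite{hucke}.

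\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Take $e=1$ and all $2^d$ targets. For every marker $X$ wrapped in phase $k$, add the \emph{auxiliary}
\[
 \bigl(a^{h_k}\val(X)\,a^{h_k}\#\bigr)^{Q_k},\qquad Q_k=2^{2d-k+2},
\]
with its own private letter $\#$. Let $w$ be the concatenation of all these words, with distinct separators between them. Phase $k$ has $O(d2^k)$ auxiliaries. Each has length $O(2^dQ_k)$ and an SLP of size $O(d)$. Thus $8^d\leq n=O(d^28^d)$ and $g=O(d^22^d)$.

A \emph{piece} of an auxiliary between letters $\#$ is initially $a^jca^j$ for a letter $c$. The binary digits of $j$ record the phases in which the corresponding marker is wrapped. Hence, at the start of phase $k$, the piece is $a^rXa^r$ with $r=j\bmod2h_k$, and it is wrapped in this phase exactly when $r\geq h_k$. After its own substitution, an auxiliary is \emph{finished} and has the form $(Y\#)^{Q_k}$.

Consider the next prescribed factor $v$ in phase $k$, of length $2h_k+1$. By Lemma~\ref{lem:phases}, it occurs in exactly $D_k=\sum_{i>k}2^{i-k-1}Q_i$ pieces of auxiliaries of later phases, whichever marker it contains. It also occurs in its own auxiliary and in a target. So its count exceeds $Q_k+D_k$. We bound the count of a longer eligible factor $v'$.
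\begin{enumerate}[label=(\roman*)]
\item If $v'$ contains the private letter of an unfinished auxiliary, its count is at most $Q_k$.
\item If $v'$ is a power of $a$, it occurs only in the rules for the letters $c_i$. Its count is at most $2^d<Q_k$.
\item Suppose that $v'$ contains a marker but no private symbol. This marker occurs at most $2^{2d-k+1}+2<Q_k$ times in the targets and marker rules. A piece containing $v'$ has $r>h_k$, and at most $D_k$ such pieces contain this marker.
\end{enumerate}
So every longer factor whose count is at least that of $v$ contains a private symbol of a finished auxiliary. If there is such a factor, substitute a longest one, which is maximal, and declare the new nonterminal private to that auxiliary. Only this auxiliary and its own rules change. They contain no $a$, and all their factors of length two still contain a private symbol, so the bounds above remain valid. After finitely many such rounds, $v$ is maximal. Thus a global algorithm can perform all $d$ phases. Let it finish arbitrarily.

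After phase $d$, the $2^d$ copies of $B_0^\sigma$ in each of the $2^d$ targets have become $4^d$ distinct words of length $2d$, by Lemma~\ref{lem:phases}. In the final grammar $G$, delete the rules of the markers and regard the markers as letters. Later rounds preserve the word generated in this sense, so it contains all these $4^d$ factors. Each is determined by a boundary between adjacent symbols of a right-hand side and one of fewer than $2d$ offsets. Hence $|G|\geq4^d/(2d)$. Together with the bounds on $n$ and $g$, this proves both estimates.
\end{proof}

\end{document}
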